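\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\vr}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\mpair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\blk}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[Matricial normality and generation]
{On the Duality of Matricial Normality and Generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

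\begin{abstract}
Araiza and Oikhberg proved that normality and generation of matricial order
operator spaces are dual properties, with no loss in the constants. We give a
short, self-contained proof of their theorem. Both difficult implications come
from one separation of a point from a wedge, by the classical Hahn--Banach
theorem. No matricial separation theorem, extension theorem or tensor norm is
needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this note is to give an elementary proof of the duality theorem for
matricial order operator spaces, due to Araiza and Oikhberg
\cite[Propositions 6.7 and 6.10]{AO}. It says that such a space is
$C$-matricial normal exactly when its dual is $C$-matricial generating, and
that the two properties can be interchanged if the space is complete.

For ordered Banach spaces this duality is classical; an account is in
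\cite{BR}. In the matricial setting, Schreiner \cite{Sch} treated complete
spaces which have both properties with constant $1$, by ordering suitable
Haagerup tensor products. Han \cite{Han} obtained a related isomorphic result
from Schreiner's theorem and Arveson's extension theorem. Bounded generation
also governs the duality of non-unital operator systems, see \cite{Ng} and
\cite{HKM}.

The theorem of \cite{AO} treats the two properties separately, with arbitrary
constants. Its proof first restates both properties in terms of self-adjoint
elements. It then computes the matricial polar of an intersection of two
matricial convex sets, which requires hermitian forms of the separation and
bipolar theorems of Effros and Winkler \cite{EW}. The proof below needs none of
these steps. We work directly with the block matrices in the definitions, and
record the size of their diagonal blocks in two extra scalar matrix coordinates.
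The separating functional then supplies both a positive block matrix over the
dual space and the rescaling that makes its diagonal contractive.

Section \ref{s:defs} contains the definitions, and puts a space and its dual on
an equal footing. In Section \ref{s:polars} we carry out the separation, and use
it to find the polar of the set of corners of positive matrices with contractive
diagonal. The origins of the ideas involved are listed in Remark \ref{r:credit}.
In Section \ref{s:duality} we deduce the duality theorem (Theorem \ref{t:main})
by taking polars.

Background on operator spaces can be found in \cite{ER}. The terminology is that
of \cite{AO}, and the notation is as follows.

$\bullet$ $\X^\flat$ is the space of bounded linear functionals on $\X$. The
bilinear action is written $\pair{\cdot}{\cdot}$, with the arguments in either
order. The symbol $*$ is kept for adjoints.

$\bullet$ $M_{m,n}$ is the space of complex $m\times n$ matrices, with operator
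norm $\|\cdot\|$ and Hilbert--Schmidt norm $\|\cdot\|_2$. We put $M_n=M_{n,n}$.

$\bullet$ $M_n(\X)$ is the space of $n\times n$ matrices over $\X$, with
$(x_{ij})^*=(x_{ji}^*)$. Its self-adjoint part is $M_n(\X)_h$. For
$x\in M_n(\X)$ we put $\widetilde x=\blk{0}{x}{x^*}{0}$.

\section{Matricial order operator spaces and their duals}\label{s:defs}

\subsection{Normality and generation: definitions}

\begin{defn}\label{d:space}
A \emph{matricial order operator space} is a complex vector space $\X$ with an
involution, together with seminorms on the spaces $M_n(\X)$ and closed wedges
$M_n(\X)^+$ in $M_n(\X)_h$, such that
\[
\|a^*xb\|\le\|a\|\|x\|\|b\|,\qquad
\|x\oplus y\|=\max\{\|x\|,\|y\|\},\qquad \|x^*\|=\|x\|,
\]
and $a^*xa\ge0$ whenever $x\ge0$. Here $x,y$ are square matrices over $\X$, and
$a,b$ are scalar matrices of matching sizes. A \emph{wedge} is a non-empty set
stable under sums and non-negative multiples; it need not be pointed.
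\end{defn}

These axioms imply that convergence in $M_n(\X)$ is entrywise convergence. They
also give $\|\widetilde x\|=\|x\|$, since $\widetilde x$ is the product of
$x\oplus x^*$ and a permutation matrix.

\begin{defn}\label{d:props}
Let $C>0$. For $x,x_1,x_2\in M_n(\X)$ consider the condition
\begin{equation}\label{e:block}
\blk{x_1}{x}{x^*}{x_2}\ge0 .
\end{equation}
With $n$ ranging over all positive integers, $\X$ is called:
\begin{enumerate}
\item \emph{$C$-matricial normal} if \eqref{e:block} implies
$\|x\|\le C\max_i\|x_i\|$;
\item \emph{$C$-matricial generating} if for all $x$ and all $\vr>0$ there are
$x_1,x_2$ satisfying \eqref{e:block} and $\max_i\|x_i\|\le C\|x\|+\vr$;
\item \emph{$C$-strongly matricial generating} if (2) holds with $\vr=0$.
\end{enumerate}
\end{defn}

\subsection{The dual pair}

The involution of $\X^\flat$ is given by
$\pair{f^*}{x^*}=\overline{\pair fx}$. For $f\in M_n(\X^\flat)$ and
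$x\in M_m(\X)$, let $\mpair fx\in M_{mn}$ have the entry
$\pair{f_{k\ell}}{x_{ij}}$ in row $(i,k)$ and column $(j,\ell)$. A self-adjoint
$f$ is declared positive if $\mpair fx\ge0$ for all $x\ge0$, and
\begin{equation}\label{e:dualnorm}
\|f\|=\sup\big\{\|\mpair fx\| : \|x\|\le1\big\}.
\end{equation}
In both cases $x$ may have any size. We have
$\mpair{a^*fb}{x}=(I\otimes a)^*\mpair fx(I\otimes b)$ and
$\mpair{f^*}{x^*}=\mpair fx^*$, and the pairing respects direct sums. Hence
$\X^\flat$ again satisfies Definition \ref{d:space}. Its wedges and matricial
unit balls are weak$^*$ closed, so the balls are weak$^*$ compact by the
Banach--Alaoglu theorem. We shall also use the standard formula
\begin{equation}\label{e:norming}
\|x\|=\sup\big\{\|\mpair fx\| : \|f\|\le1\big\}
\end{equation}
\cite[Proposition 3.2.1]{ER}. It does not involve the order, and is a standing
assumption in \cite[Section 6]{AO}. A proof is included in Remark
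\ref{r:norming}.

From now on, $(\E,\F)$ stands for either $(\X,\X^\flat)$ or $(\X^\flat,\X)$.
\emph{We give $\X$ its (semi)norm topology, and $\X^\flat$ its weak$^*$
topology.} In both cases $\E$ is locally convex, its involution is continuous,
and its continuous linear functionals are those given by elements of $\F$.
Exchanging the arguments of $\mpair fx$ conjugates this matrix by a permutation.
So \eqref{e:dualnorm} and \eqref{e:norming} hold for both pairs.

For $f\in M_n(\F)$ and $x\in M_n(\E)$, put
$\pair fx=\sum_{k,\ell}\pair{f_{k\ell}}{x_{k\ell}}$. Then
$\pair{f^*}{x^*}=\overline{\pair fx}$. The next lemma is routine; it expresses
the norm and the order through this scalar pairing.

\begin{lem}\label{l:pairing}
$(1)$ For $f\in M_n(\F)$ and $x\in M_m(\E)$,
\[
\|\mpair fx\|=\sup\big\{\re\pair{f}{a^*xb} :
a,b\in M_{m,n},\ \|a\|_2,\|b\|_2\le1\big\}.
\]

$(2)$ The continuous real-linear functionals on $M_n(\E)_h$ are the maps
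$\pair f\cdot$ with $f\in M_n(\F)_h$. Such a map is non-negative on $M_n(\E)^+$
if and only if $f\ge0$.

$(3)$ Let $f\in M_n(\F)_h$. If $\pair{f}{a^*ya}\le\|a\|_2^2$ for all $m$, all
$a\in M_{m,n}$ and all $y\in M_m(\E)_h$ with $\|y\|\le1$, then $\|f\|\le1$.
\end{lem}

\begin{proof}
(1) View $a$ and $b$ as vectors in $\mathbb C^{mn}$. Then
\begin{equation}\label{e:form}
\pair{f}{a^*xb}=\sum_{i,j,k,\ell}
\overline{a_{ik}}\,\pair{f_{k\ell}}{x_{ij}}\,b_{j\ell}
\end{equation}
is the sesquilinear form of the matrix $\mpair fx$.

(2) Extend the functional to $M_n(\E)$ by complex linearity, represent it
entrywise by some $f\in M_n(\F)$, and replace $f$ by $(f+f^*)/2$. This proves
the first claim. When $\F=\X^\flat$, the second follows from \eqref{e:form} with
$a=b$: use $a=I$ in one direction, and the positivity of $a^*xa$ for $x\ge0$ in
the other. The case $\F=\X$ follows from this one, because the Hahn--Banach
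theorem separates the closed wedge $M_n(\X)^+$ from any self-adjoint element
outside it.

(3) Let $x\in M_m(\E)$ with $\|x\|\le1$, and let $a,b\in M_{m,n}$. Applying the
hypothesis to $y=\widetilde x$ and the block column $\binom ab$ gives
$2\re\pair{f}{a^*xb}\le\|a\|_2^2+\|b\|_2^2$. By (1), $\|\mpair fx\|\le1$. Now
take the supremum over $x$.
\end{proof}

\section{Corners of positive matrices and their polars}\label{s:polars}

Let $B(\E)$ be the set of square matrices over $\E$, of all sizes, with norm at
most $1$. Let $D(\E)$ be the set of those $x$ which satisfy \eqref{e:block} for
some $x_1,x_2\in B(\E)$. For a set $A$ of square matrices over $\F$, define its
(absolute) \emph{polar} by
\[
A^\circ=\Big\{x\in\bigcup_nM_n(\E) :
\|\mpair fx\|\le1\text{ for all }f\in A\Big\}.
\]
Thus \eqref{e:dualnorm} and \eqref{e:norming} say that $B(\F)^\circ=B(\E)$. The
sets $D$ behave in nearly the same way.

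\begin{prop}\label{p:polar}
For every matricial order operator space $\X$,
\[
D(\X)^\circ=D(\X^\flat)\qquad\text{and}\qquad
D(\X^\flat)^\circ=\overline{D(\X)},
\]
where the closure is taken in norm at each matrix level.
\end{prop}

The following lemma is the main step.

\begin{lem}\label{l:main}
If $x\in M_n(\E)$ belongs to $D(\F)^\circ$, then
$\widetilde x=\lim_\lambda(p_\lambda-d_\lambda)$ for some net in which
$p_\lambda\in M_{2n}(\E)^+$, and each $d_\lambda$ is the direct sum of two
elements of $M_n(\E)_h$ of norm at most $1$.
\end{lem}

\begin{proof}
In the real space $M_{2n}(\E)_h\times(M_n)_h\times(M_n)_h$, let $W$ be the set
of all triples
\begin{equation}\label{e:W}
\big(\,p-(a_1^*y_1a_1\oplus a_2^*y_2a_2),\ a_1^*a_1,\ a_2^*a_2\,\big),
\end{equation}
where $p\ge0$, $a_i\in M_{m_i,n}$, $y_i\in M_{m_i}(\E)_h$, $\|y_i\|\le1$, and
$m_1,m_2$ are arbitrary. The set $W$ is a wedge. To multiply a triple by
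$t\ge0$, use $tp$ and $\sqrt t\,a_i$. To add two triples, use $p+p'$,
$y_i\oplus y_i'$ and the block columns $\binom{a_i}{a_i'}$.

It is enough to show that $(\widetilde x,I,I)\in\overline W$. Indeed, the direct
sum in \eqref{e:W} has norm at most $\max_i\|a_i^*a_i\|$. Along a net converging
to $(\widetilde x,I,I)$ this number tends to $1$, and dividing the first
coordinates by it gives the required net.

Suppose that $(\widetilde x,I,I)\notin\overline W$. By the Hahn--Banach theorem
there is a continuous real-linear functional
\[
\Phi(z,h_1,h_2)=\varphi(z)+\tr(\rho_1h_1)+\tr(\rho_2h_2),
\qquad\rho_i\in(M_n)_h,
\]
with $\Phi\ge0$ on $W$ and $\Phi(\widetilde x,I,I)<0$. Taking $y_1=y_2=0$, we
see that $W$ contains every triple of positive elements. Hence $\varphi\ge0$ on
$M_{2n}(\E)^+$, and $\rho_1,\rho_2\ge0$. Adding a small positive multiple of $I$
to each $\rho_i$ preserves both properties of $\Phi$. So we may assume that
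$\rho_i=r_i^2$, with $r_i$ positive and invertible.

Put $r=r_1\oplus r_2$. The functional $z\mapsto\varphi(r^{-1}zr^{-1})$ is
continuous, and non-negative on $M_{2n}(\E)^+$. By Lemma \ref{l:pairing}(2), it
equals $\pair g\cdot$ for some
\[
g=\blk{f_1}{f}{f^*}{f_2}\in M_{2n}(\F)^+ .
\]
Given $a\in M_{m,n}$ and $y\in M_m(\E)_h$ with $\|y\|\le1$, evaluate $\Phi$ at
the triple \eqref{e:W} with $p=0$, $a_1=ar_1^{-1}$, $y_1=y$ and $a_2=0$. The
result is
\[
-\pair{f_1}{a^*ya}+\|a\|_2^2\ge0 .
\]
By Lemma \ref{l:pairing}(3), $\|f_1\|\le1$, and by symmetry $\|f_2\|\le1$. Thus
$f\in D(\F)$, and so $\|\mpair fx\|\le1$. Since
$\varphi(\widetilde x)=\pair{g}{r\widetilde xr}=2\re\pair{f}{r_1xr_2}$,
Lemma \ref{l:pairing}(1) gives
\[
\Phi(\widetilde x,I,I)\ge-2\|r_1\|_2\|r_2\|_2+\|r_1\|_2^2+\|r_2\|_2^2\ge0 ,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:polar}]
We first check that $D(\E)\subset D(\F)^\circ$. Let $x\in D(\E)$ and
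$f\in D(\F)$ be the corners of positive matrices $p$ and $g$, with contractive
diagonal blocks $x_i$ and $f_i$. If $\|a\|_2,\|b\|_2\le1$ and $c=a\oplus(-b)$,
then by Lemma \ref{l:pairing}
\begin{align*}
0\le\pair{g}{c^*pc}
&=\pair{f_1}{a^*x_1a}+\pair{f_2}{b^*x_2b}-2\re\pair{f}{a^*xb}\\
&\le2-2\re\pair{f}{a^*xb}.
\end{align*}
Hence $\|\mpair fx\|\le1$. As polars are closed, this proves ``$\supset$'' in
both identities.

Now let $x\in D(\F)^\circ$, and take $p_\lambda,d_\lambda$ from
Lemma \ref{l:main}.

If $\E=\X^\flat$, a subnet of $(d_\lambda)$ converges weak$^*$ to a block
diagonal $d$ with $\|d\|\le1$. Along this subnet
$p_\lambda\to\widetilde x+d$. So $\widetilde x+d\ge0$, that is,
$x\in D(\X^\flat)$.

If $\E=\X$, then $\vr_\lambda=\|p_\lambda-d_\lambda-\widetilde x\|\to0$. The
positive matrix $p_\lambda/(1+\vr_\lambda)$ has contractive diagonal blocks, so
its upper right corner lies in $D(\X)$. These corners converge to $x$.
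\end{proof}

\begin{rmk}\label{r:credit}
The proof of Lemma \ref{l:main} combines several known devices. Rescaling a
functional by the inverse square root of a density matrix comes from the
Effros--Ruan proof of Ruan's theorem \cite[Section 2.3]{ER}, and from \cite{EW}.
There the density is found by a separate argument, once the functional has been
chosen; here it is part of the functional. It is known that matricial separation
is easier for cones, and that one can pass to cones by homogenization, see
\cite{FNT} and \cite{Kri}. The two scalar coordinates are modeled on Paulsen's
off-diagonal technique \cite[Chapter 8]{Pau} and on Werner's unitization
\cite{Wer}.
\end{rmk}

\begin{rmk}\label{r:norming}
The same separation, without the order, proves \eqref{e:norming}. Only
``$\le$'' needs proof. Let $x\in M_n(\X)_h$ with $\|x\|>1$. Every element
$(z,h)$ of the wedge $\{(-a^*ya,a^*a) : y=y^*,\ \|y\|\le1\}$ satisfies
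$\|z\|\le\|h\|$, so $(x,I)$ is outside its closure. As above, separate by a
functional $\varphi(z)+\tr(r^2h)$ with $r$ positive and invertible, and write
$\varphi(r^{-1}zr^{-1})=\pair fz$ with $f\in M_n(\X^\flat)_h$. Then $\|f\|\le1$
by Lemma \ref{l:pairing}(3), which for $\F=\X^\flat$ does not use
\eqref{e:norming}. Also $\pair{f}{rxr}<-\|r\|_2^2$, so $\|\mpair fx\|>1$. For a
general $x$, apply this to $\widetilde x$, and note that
$\|\mpair{f}{\widetilde x}\|=\|\mpair fx\|$ when $f=f^*$.
\end{rmk}

\section{Duality of normality and generation}\label{s:duality}

We can now prove the theorem of Araiza and Oikhberg.

\begin{thm}\label{t:main}
Let $\X$ be a matricial order operator space, and let $C>0$.
\begin{enumerate}
\item If one of $\X$, $\X^\flat$ is $C$-matricial generating, then the other is
$C$-matricial normal.
\item If $\X$ is $C$-matricial normal, then $\X^\flat$ is $C$-strongly matricial
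generating.
\item If $\X$ is complete and $\X^\flat$ is $C$-matricial normal, then $\X$ is
$C$-matricial generating.
\end{enumerate}
\end{thm}

\begin{proof}
By homogeneity, $\E$ is $C$-matricial normal if and only if
$D(\E)\subset CB(\E)$. Likewise, it is $C$-matricial generating if and only if
$B(\E)\subset C'D(\E)$ for all $C'>C$.

(1) If $\E$ is $C$-matricial generating, then Proposition \ref{p:polar} gives,
for all $C'>C$,
\[
D(\F)\subset D(\E)^\circ\subset C'B(\E)^\circ=C'B(\F).
\]
Hence $D(\F)\subset CB(\F)$.

(2) Taking polars in $D(\X)\subset CB(\X)$ gives
$B(\X^\flat)\subset CD(\X^\flat)$, which is the claim.

(3) Taking polars in $D(\X^\flat)\subset CB(\X^\flat)$ gives
$B(\X)\subset C\,\overline{D(\X)}$. As in \cite{AO}, the closure is removed by
the geometric series familiar from the open mapping theorem. Fix $x\in B(\X)$ of
size $n$, and $\delta\in(0,1)$. Choose $u_0\in CD(\X)$ with
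$\|x-u_0\|\le\delta$, repeat with $(x-u_0)/\delta$ in place of $x$, and continue.
This yields
\[
x=\sum_{k\ge0}\delta^ku_k,\qquad\text{where}\quad
\blk{u_{k1}}{u_k}{u_k^*}{u_{k2}}\ge0\quad\text{and}\quad\|u_{ki}\|\le C .
\]
By completeness, the series $x_i=\sum_k\delta^ku_{ki}$ converge in $M_n(\X)_h$,
and $\|x_i\|\le C/(1-\delta)$. Since $M_{2n}(\X)^+$ is closed, \eqref{e:block}
holds. Thus $B(\X)\subset\frac{C}{1-\delta}D(\X)$ for every $\delta\in(0,1)$.
\end{proof}

\begin{rmk}
In \cite{AO}, the role of $\X^\flat$ may also be played by an operator space
predual $\mathcal Z$ of $\X$. The involution of $\X$ is then weak$^*$
continuous, and its wedges are weak$^*$ closed. By the argument of
Lemma \ref{l:pairing}(2), these wedges are dual to the ones they induce on
$\mathcal Z$. So $\X=\mathcal Z^\flat$ as a matricial order operator space, and
this case is Theorem \ref{t:main} applied to the complete space $\mathcal Z$.
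\end{rmk}

\begin{rmk}
Proposition \ref{p:polar} assumes neither normality nor generation, and gives an
exact formula. Let $\|x\|^+\in[0,\infty]$ be the infimum of $\max_i\|x_i\|$ over
all $x_1,x_2$ satisfying \eqref{e:block}. This is the regular norm of
\cite{Han}, and the positivisation of \cite[Section 5]{AO}. It is the gauge of
$D(\X)$, so the identity $D(\X)^\circ=D(\X^\flat)$ yields
\[
\|f\|^+=\sup\big\{\|\mpair fx\| : \|x\|^+\le1\big\},\qquad f\in M_n(\X^\flat).
\]
That is, positivisation commutes with duality.
\end{rmk}

\end{document}
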